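\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{q}{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\otp}{otp}
\newcommand\s{\subseteq}
\newcommand\A{\mathbb A}
\newcommand\B{\mathbb B}
\newcommand\LU{\mathrm L[U]}

\begin{document}
\title[Ketonen's question via an ultraproduct]{Ketonen's question via an ultraproduct of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rinot, You and Yuan showed, starting from one measurable cardinal, that a non-measurable weakly compact cardinal $\kappa$ may carry a uniform indecomposable ultrafilter. A short proof of their theorem is given.

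The proof rests on the observation that the ultraproduct of the usual posets for killing countably many disjoint stationary subsets of $E^{\kappa^+}_\kappa$ is $(\kappa+1)$-strategically closed. The same observation shows that, over $\LU$, a single $\kappa$-c.c.\ forcing of size $\kappa$ suffices.
\end{abstract}
\subjclass[2010]{03E35, 03E55}
\keywords{Indecomposable ultrafilter, weakly compact cardinal, strategic closure, ultraproduct}
\maketitle

\section{Introduction}
\subsection{Indecomposable ultrafilters}
An ultrafilter over a cardinal $\kappa$ is \emph{uniform} iff all its members have size $\kappa$. It is \emph{indecomposable} iff each function from $\kappa$ to a smaller cardinal maps some member of the ultrafilter onto a countable set. A $\kappa$-complete ultrafilter has the latter property, and Silver \cite{Sil74} raised the problem of whether, at an inaccessible cardinal, a uniform indecomposable ultrafilter already entails measurability. Sheard \cite{She83} forced a counterexample, which is not weakly compact. Weak compactness makes a real difference here, since Ketonen proved that together with such an ultrafilter it implies that $\kappa$ is Ramsey.

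\begin{q}[Ketonen, \cite{Ket80}]
Is every weakly compact cardinal with a uniform indecomposable ultrafilter measurable?
\end{q}

This was settled by Rinot, You and Yuan. The purpose of this note is to give a simpler proof of their answer.

\begin{mainthm}[{Rinot--You--Yuan, \cite{RYY}}]\label{thma}
If a measurable cardinal is consistent, then so is a non-measurable weakly compact cardinal that carries a uniform indecomposable ultrafilter.
\end{mainthm}

The model of \cite{RYY} comes from a preparatory iteration below $\kappa$ followed by a forcing at $\kappa^+$. A by-product of the new proof is that the second step can be omitted.

\begin{mainthm}\label{thmb}
If $V=\LU$ for a normal measure $U$ over $\kappa$, then some $\kappa$-c.c.\ poset of size $\kappa$ forces that $\kappa$ is as in Theorem~\ref{thma}.
\end{mainthm}

\subsection{Our method}
The proof in \cite{RYY} builds a decreasing $\omega$-sequence of generic extensions. In each of them $\kappa$ is shown to be measurable, by constructing a generic for the tail of an iteration and lifting an embedding twice. A theorem of Sakarovitch on systems of projections identifies the intersection of these models as a generic extension, and a theorem on sequences of inner models puts a limit of the measures inside the intersection.

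Here $\kappa$ is never made measurable again, and no models are intersected. After the preparation there are posets $\B_n$, for $n<\omega$, each of which would add a measure. We force with their \emph{ultraproduct}, and the generic filter is, in effect, the desired ultrafilter. A decreasing $\kappa$-sequence in $\B_n$ can fail to have a lower bound only if it converges to a point of a certain stationary set $S_n\s\kappa^+$. These sets are pairwise disjoint, so an ordinal obstructs at most one coordinate, and the ultraproduct does not see a single coordinate. Thus the ultraproduct is $(\kappa+1)$-strategically closed (Lemma~\ref{key}). Weak compactness, the ultrafilter, and the preservation of the $S_n$'s all follow from this one property.

Several ingredients are borrowed. The preparation is a pared-down form of the one in \cite[\S5]{RYY}, adding one club at each stage instead of infinitely many. The choice of the $S_n$'s and their use in refuting measurability are from the same source, and the direct limit forcing there is a product modulo finite, so it is a relative of our ultraproduct. Iterated club shooting was used earlier by Foreman, Magidor and Zeman \cite{FMZ} to destroy measurability while keeping it generically. Obtaining indecomposability from a limit of generic measures goes back to \cite{She83}. Strategic closure of reduced products is familiar from work at $\aleph_\omega$, such as \cite{CFM}, where it is due to the increasing closure of the factors. What is new here is to derive it from the disjointness of the $S_n$'s, and to base the whole proof on it.

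\subsection{Organization of this paper}
Section~\ref{prelim} collects the standard material. The only results quoted in the proof of Theorem~\ref{thma} are the uniqueness of $\LU$ and the basic properties of Easton iterations.

Section~\ref{interlude} contains two lemmas on ultraproducts of posets, and Section~\ref{main} applies them to prove Theorem~\ref{thma}.

Section~\ref{extra} is not needed for Theorem~\ref{thma}. It proves Theorem~\ref{thmb}, and shows that its model also satisfies the supplementary clauses of \cite[Theorem~5.6]{RYY}.

\section{Preliminaries}\label{prelim}
Throughout, $\kappa$ is a regular uncountable cardinal, and $E^{\kappa^+}_\kappa$ is the set of ordinals below $\kappa^+$ of cofinality $\kappa$. Posets need not be antisymmetric. A poset is \emph{$\kappa$-closed} (resp.\ \emph{${<}\kappa$-closed}) iff its decreasing sequences of length at most $\kappa$ (resp.\ less than $\kappa$) have lower bounds. It is \emph{$\kappa$-distributive} iff any $\kappa$ many dense open sets have dense intersection, in which case it adds no $\kappa$-sequences of ordinals.

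\begin{defn}
In the game of length $\gamma$ on a poset $\A$, two players build a decreasing sequence $\langle a_i\mid 0<i<\gamma\rangle$. Odd moves at odd stages, and Even moves at even stages, including limits. The poset is \emph{$\gamma$-strategically closed} iff Even has a strategy that always provides her with a legal move.
\end{defn}

The next lemma is folklore.

\begin{lemma}\label{folklore}
If $\kappa^{<\kappa}=\kappa$, then every $(\kappa+1)$-strategically closed poset $\A$ is $\kappa$-distributive and preserves all stationary subsets of $E^{\kappa^+}_\kappa$.
\end{lemma}
\begin{proof}
Let Even follow a witnessing strategy $\sigma$. Odd may start below any condition and visit any $\kappa$ many dense open sets, and then $a_\kappa$ lies in all of them.

Next, let $S\s E^{\kappa^+}_\kappa$ be stationary, and suppose that $a$ forces that $\dot C$ is a club in $\kappa^+$. As $\kappa^{<\kappa}=\kappa$, for a large regular $\chi$ there is $N\prec H_\chi$ containing $\kappa,\A,\sigma,a,\dot C$ such that ${}^{<\kappa}N\s N$ and $\theta:=N\cap\kappa^+$ is in $S$. Let $\langle\theta_i\mid i<\kappa\rangle$ be increasing and cofinal in $\theta$. Let Odd start below $a$, and at stage $i$ play a condition in $N$ that forces some ordinal of $(\theta_i,\theta)$ into $\dot C$. Elementarity allows this, since every position of length less than $\kappa$ is in $N$, and hence so is Even's reply to it. Then $a_\kappa$ forces that $\theta\in\dot C$.
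\end{proof}

\begin{fact}[{Kunen \cite{Kun70}; see \cite[Theorem~19.14]{Jech}}]\label{kunen}
There is at most one $U$ such that $U\in\LU$ and $U$ is a normal measure over $\kappa$ in $\LU$. Consequently, if $V=\LU$ for such a $U$, then every normal measure over $\kappa$ in a forcing extension of $V$ includes $U$.
\end{fact}

\begin{fact}[{see \cite[\S\S7--9]{Cum}}]\label{easton}
Let $j:V\rightarrow M$ be the ultrapower map of a normal measure over $\kappa$. Let $\mathbb P\s V_\kappa$ be an Easton support iteration of length $\kappa$ that uses a ${<}\alpha$-closed poset at each Mahlo stage $\alpha$ and is trivial elsewhere. Let $G\s\mathbb P$ be $V$-generic. Then:
\begin{enumerate}
\item $\mathbb P$ has the $\kappa$-c.c., and $\kappa$ is inaccessible in $V[G]$;
\item $M[G]$ is closed under $\kappa$-sequences in $V[G]$;
\item in $M$, $j(\mathbb P)$ factors as $\mathbb P*\dot{\mathbb Q}_\kappa*\dot{\mathbb R}$, where $\dot{\mathbb Q}_\kappa$ is the iterand at $\kappa$ and $\dot{\mathbb R}$ is forced to be $\kappa$-closed;
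\item for every $V[G]$-generic $K\s\mathbb Q_\kappa*\dot{\mathbb R}$, the map $j$ extends to an elementary embedding $j_K:V[G]\rightarrow M[G][K]$ with $j_K(G)=G*K$.
\end{enumerate}
\end{fact}

\section{Interlude on ultraproducts of posets}\label{interlude}
Fix a nonprincipal ultrafilter $W$ over $\omega$. The \emph{ultraproduct} $\prod_n\B_n/W$ of a sequence of posets $\langle\B_n\mid n<\omega\rangle$ is the set $\prod_n\B_n$, ordered by letting $a'\le a$ iff $\{n\mid a'(n)\le a(n)\}\in W$.

\begin{defn}\label{off}
For $S\s\kappa^+$, a poset $\B$ is \emph{$\kappa$-closed off $S$} iff it is ${<}\kappa$-closed and there is a \emph{height} function $h:\B\rightarrow\kappa^+$ such that:
\begin{enumerate}
\item every condition has extensions of all sufficiently large successor heights below $\kappa^+$;
\item every decreasing sequence $\langle b_i\mid i<\kappa\rangle$ with $\sup_{i<\kappa}h(b_i)\notin S$ has a lower bound.
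\end{enumerate}
\end{defn}

\begin{lemma}\label{key}
Suppose that $\langle S_n\mid n<\omega\rangle$ are pairwise disjoint subsets of $\kappa^+$, and that each $\B_n$ is $\kappa$-closed off $S_n$. Then $\A:=\prod_n\B_n/W$ is $(\kappa+1)$-strategically closed.
\end{lemma}
\begin{proof}
Before stage $\kappa$, Even keeps two promises: her own moves decrease in \emph{every} coordinate, and all coordinates of her move $a_i$ have the same height $\beta_i$.

At an even stage $i<\kappa$, she first finds a condition $a$ that extends all earlier moves in $\A$, and extends her own earlier moves in every coordinate.
\begin{itemize}
\item If $i$ is a successor, she takes Odd's last move. On the $W$-null set of coordinates where it fails to extend her previous move (if there is one), she replaces it by that move.
\item If $i$ is a limit, she takes a coordinatewise lower bound of her own moves, using ${<}\kappa$-closure.
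\end{itemize}
By Definition~\ref{off}(1), she can then extend the countably many conditions $a(n)$ to a common height $\beta_i$. The result is $a_i$.

At stage $\kappa$, the ordinal $\sup_i\beta_i$ belongs to $S_n$ for at most one $n$. In every other coordinate her moves have a lower bound, by Definition~\ref{off}(2). As $W$ is nonprincipal, these bounds yield a lower bound in $\A$ for the whole play.
\end{proof}

\begin{defn}
A name $\dot U$ is a \emph{generic measure} over $\kappa$ iff it is forced that $\dot U$ is an ultrafilter of the algebra $\mathcal P(\kappa)^V$ containing its co-bounded sets, and that every bounded function $f:\kappa\rightarrow\kappa$ from $V$ is constant on a member of $\dot U$.
\end{defn}

\begin{lemma}\label{ultra}
Suppose that $\kappa$ is inaccessible, that each $\B_n$ has a generic measure $\dot U_n$ over $\kappa$, and that $\A:=\prod_n\B_n/W$ is $\kappa$-distributive. Let $H\s\A$ be $V$-generic. Then:
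\begin{enumerate}
\item $\kappa$ carries a uniform indecomposable ultrafilter in $V[H]$;
\item $\kappa$ is weakly compact, both in $V$ and in $V[H]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $V$, for $a\in\A$ and $n<\omega$, let
\begin{align*}
F_n(a)&:=\{X\s\kappa\mid a(n)\Vdash\check X\in\dot U_n\},\\
F(a)&:=\{X\s\kappa\mid\{n\mid X\in F_n(a)\}\in W\}.
\end{align*}
These are proper filters containing the co-bounded sets, and $a'\le a$ implies $F(a')\supseteq F(a)$. For a bounded $f:\kappa\rightarrow\kappa$, let $O_f$ be the set of all $a\in\A$ such that, for $W$-almost all $n$, $f$ is constant on a member of $F_n(a)$. This set is open. It is dense, since each $a(n)$ can be extended to decide the value that $f$ takes on a member of $\dot U_n$.

(1) As $H$ is directed, $D:=\bigcup_{a\in H}F(a)$ is a uniform filter. Let $\mu<\kappa$ and $f:\kappa\rightarrow\mu$ be in $V[H]$. By distributivity $f\in V$, so we may pick $a\in H\cap O_f$. Fix $A\in W$ and $\langle\tau_n\mid n\in A\rangle$ such that $f^{-1}\{\tau_n\}\in F_n(a)$ for all $n\in A$. Then
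\[f^{-1}[\{\tau_n\mid n\in A\}]\in F(a)\s D,\]
which gives indecomposability. If $\mu=2$, we may shrink $A$ so that $\tau_n$ does not depend on $n$. Hence $D$ is an ultrafilter.

(2) As $\A$ adds no subsets of $\kappa$, it suffices to verify the tree property in $V$. Let $T$ be a $\kappa$-tree with underlying set $\kappa$, and pick a node $t_\beta$ on each level $\beta$. For $\alpha<\kappa$, let $f_\alpha(\beta)$ be the node of level $\alpha$ that is $\le_T t_{\max\{\alpha,\beta\}}$. Each $f_\alpha$ is bounded, so there is an $a\in\bigcap_{\alpha<\kappa}O_{f_\alpha}$. By the pigeonhole principle, there are $n<\omega$ and a cofinal $Z\s\kappa$ such that, for every $\alpha\in Z$, $f_\alpha$ has a constant value $s_\alpha$ on a member of $F_n(a)$. Any two members of $F_n(a)$ have unbounded intersection, so any two of the $s_\alpha$'s lie below a common $t_\beta$. Thus $\{s_\alpha\mid\alpha\in Z\}$ generates a cofinal branch.
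\end{proof}

\begin{remark}\label{remark}
The proof of Clause~(1) works for any directed $H\s\A$ that meets every $O_f$. If such an $H$ exists in $V$, then $\kappa$ carries a uniform indecomposable ultrafilter in $V$.
\end{remark}

\section{Ketonen's question}\label{main}
Given a measurable cardinal we may pass to $\LU$, so Theorem~\ref{thma} follows from Theorem~\ref{mainthm} below. We first choose the stationary sets, by the Ulam matrix argument of \cite[Proposition~5.4]{RYY}.

\begin{proposition}\label{ulam}
Let $M$ be the ultrapower of $V$ by a normal measure over $\kappa$. Then $M$ contains a sequence $\langle S_n\mid n<\omega\rangle$ of pairwise disjoint subsets of $E^{\kappa^+}_\kappa$ that are stationary in $V$.
\end{proposition}
\begin{proof}
Being closed under $\kappa$-sequences, $M$ computes $\kappa^+$ and $E^{\kappa^+}_\kappa$ correctly. In $M$, choose injections $e_\beta:\beta\rightarrow\kappa$ for $\beta<\kappa^+$, and let
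\[A_{\eta,\tau}:=\{\beta\in E^{\kappa^+}_\kappa\mid\beta>\tau\text{ and }e_\beta(\tau)=\eta\}.\]
For each $\tau<\kappa^+$, the union $\bigcup_{\eta<\kappa}A_{\eta,\tau}$ is a final segment of $E^{\kappa^+}_\kappa$, so some $A_{\eta,\tau}$ is stationary in $V$. A single $\eta$ works for infinitely many distinct ordinals $\tau_0,\tau_1,\ldots$. Put $S_n:=A_{\eta,\tau_n}$. These sets are disjoint because each $e_\beta$ is injective, and their sequence is in $M$ by closure.
\end{proof}

\begin{thm}\label{mainthm}
Suppose that $V=\LU$, where $U$ is a normal measure over $\kappa$. Then there is a forcing extension in which $\kappa$ is weakly compact, carries a uniform indecomposable ultrafilter, and is not measurable.
\end{thm}
\begin{proof}
Let $j:V\rightarrow M$ be the ultrapower map of $U$, and let $\langle S_n\mid n<\omega\rangle$ be given by Proposition~\ref{ulam}. Represent this sequence by a function $\alpha\mapsto\langle S^\alpha_n\mid n<\omega\rangle$, defined on the Mahlo cardinals below $\kappa$, with $S^\alpha_n\s E^{\alpha^+}_\alpha$.

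Let $\mathbb P$ be the Easton support iteration of length $\kappa$ that, at each Mahlo stage $\alpha$, generically picks an $n$ and shoots a club through $\alpha^+\setminus S^\alpha_n$, in the manner of \cite{BHK}. That is, a nontrivial condition of the iterand $\mathbb Q_\alpha$ is a pair $(n,c)$, where $n<\omega$ and $c$ is a nonempty closed bounded subset of $\alpha^+$ disjoint from $S^\alpha_n$. It is extended by keeping $n$ and end-extending $c$. The iteration up to $\alpha$ has the $\alpha$-c.c., so the points of $S^\alpha_n$ still have cofinality $\alpha$ at this stage. Hence $\mathbb Q_\alpha$ is ${<}\alpha$-closed, and Fact~\ref{easton} applies.

Let $G\s\mathbb P$ be $V$-generic. At each Mahlo stage $\alpha$, it provides a number $n_\alpha$ and a club $C_\alpha\s(\alpha^+)^V$ disjoint from $S^\alpha_{n_\alpha}$. Let $\B:=\mathbb Q_\kappa*\dot{\mathbb R}$ be as in Fact~\ref{easton}, noting that $\mathbb Q_\kappa$ is defined in $M[G]$ from $\langle S_n\mid n<\omega\rangle$. For $n<\omega$, let $\B_n$ be the open subset of $\B$ consisting of all conditions of the form $((n,c),\dot r)$.

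\begin{claim}\label{c1}
In $V[G]$, each $\B_n$ is $\kappa$-closed off $S_n$ and has a generic measure over $\kappa$.
\end{claim}
\begin{proof}
Let the height of $((n,c),\dot r)$ be $\max(c)$. Any successor ordinal between $\max(c)$ and $\kappa^+$ may be added to $c$, so Definition~\ref{off}(1) holds.

Let $\langle((n,c_i),\dot r_i)\mid i<\gamma\rangle$ be decreasing, with $0<\gamma\le\kappa$. This sequence is in $M[G]$. Let $\beta:=\sup_{i<\gamma}\max(c_i)$, and assume that $\beta\notin S_n$. This assumption is automatic when $\gamma<\kappa$, since then $\beta$ is in some $c_i$ or has cofinality less than $\kappa$. Now $q:=(n,\bigcup_{i<\gamma}c_i\cup\{\beta\})$ is a condition forcing that the $\dot r_i$'s decrease. As $\dot{\mathbb R}$ is forced to be $\kappa$-closed, some $(q,\dot r)$ is a lower bound for the sequence.

Finally, a generic for $\B_n$ generates a generic $K$ for $\B$. Since $j_K$ has critical point $\kappa$, a name for $\{X\in\mathcal P(\kappa)^{V[G]}\mid\kappa\in j_K(X)\}$ is a generic measure.
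\end{proof}

In $V[G]$, fix a nonprincipal ultrafilter $W$ over $\omega$, and let $\A:=\prod_n\B_n/W$. Let $H\s\A$ be $V[G]$-generic. By Lemma~\ref{key}, $\A$ is $(\kappa+1)$-strategically closed. So, by Lemmas \ref{folklore} and \ref{ultra}, in $V[G][H]$ the cardinal $\kappa$ is weakly compact and carries a uniform indecomposable ultrafilter. By the $\kappa$-c.c.\ of $\mathbb P$ and Lemma~\ref{folklore}, $\kappa^+$ is preserved and every $S_n$ is stationary in $V[G][H]$.

\begin{claim}\label{c2}
Suppose that a forcing extension of $V[G]$ preserves $\kappa^+$ and has an elementary embedding $k:V[G]\rightarrow N$, with $N$ transitive and critical point $\kappa$, such that $\kappa\in k(X)$ for all $X\in U$. Then some $S_n$ is nonstationary in that extension.
\end{claim}
\begin{proof}
Let $n$, $C$ and $\lambda$ be the values at $\kappa$ of the $k$-images of the maps $\alpha\mapsto n_\alpha$, $\alpha\mapsto C_\alpha$ and $\alpha\mapsto(\alpha^+)^V$. Then $C$ is a club in $\lambda$, and $\lambda\le(\kappa^+)^N\le\kappa^+$.

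Let $\theta\in[\kappa,\kappa^+)$. In $V$, fix a bijection $e:\kappa\rightarrow\theta$, and put $g(\alpha):=\otp(e[\alpha])$. Then $k(g)(\kappa)=\otp(k[\theta])=\theta$, and likewise $j(g)(\kappa)=\theta$. As $g(\alpha)<(\alpha^+)^V$ for all infinite $\alpha$, we get $\theta<\lambda$. If moreover $\theta\in S_n$, then $X:=\{\alpha\mid g(\alpha)\in S^\alpha_n\}$ is in $U$, so $\kappa\in k(X)$. Every $\alpha\in X$ with $n_\alpha=n$ satisfies $g(\alpha)\notin C_\alpha$, and hence $\theta\notin C$.

Thus $\lambda=\kappa^+$, and $C$ is a club disjoint from $S_n$.
\end{proof}

If there were a normal measure over $\kappa$ in $V[G][H]$, it would include $U$ by Fact~\ref{kunen}. Its ultrapower map, restricted to $V[G]$, would then be as in Claim~\ref{c2}, although all the $S_n$'s are stationary. So $\kappa$ is not measurable in $V[G][H]$.
\end{proof}

\section{The preparation suffices}\label{extra}
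With the help of three further known results, we now show that $H$ can be dispensed with.

\begin{fact}[Ishiu--Yoshinobu, \cite{IY}]\label{iy}
If Jensen's principle $\square_\kappa$ holds, then every $(\kappa+1)$-strategically closed poset is $\kappa^+$-strategically closed.
\end{fact}

\begin{fact}[{see \cite[Chapter~19]{Jech} and \cite{SZ}}]\label{square}
If $V=\LU$ for a normal measure $U$ over $\kappa$, then $2^\kappa=\kappa^+$ and $\square_\kappa$ hold.
\end{fact}

\begin{fact}[essentially \cite{Kun70}]\label{iterate}
If $V=\LU$ for a normal measure $U$, then in any set-forcing extension, every elementary embedding of $V$ into a transitive class is an iterated ultrapower map of $U$.
\end{fact}

The next theorem implies Theorem~\ref{thmb}. It also yields the conclusions of \cite[Theorem~5.6]{RYY} for all values of the parameter $\delta$ of that theorem in a single model.

\begin{thm}
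In the model $V[G]$ from the proof of Theorem~\ref{mainthm}, $\kappa$ is weakly compact and carries a uniform indecomposable ultrafilter. In addition:
\begin{enumerate}
\item no $\kappa^+$-c.c.\ or $\kappa$-closed forcing extension of $V[G]$ has a nontrivial elementary embedding of $V[G]$ into a transitive class. In particular, $\kappa$ is not measurable and carries no uniform $\kappa$-complete $\kappa^+$-saturated ideal;
\item there is a uniform normal precipitous ideal $\mathcal I$ over $\kappa$ such that $\mathcal P(\kappa)/\mathcal I$ is $\kappa$-distributive and has a dense ${<}\kappa$-closed subset.
\end{enumerate}
\end{thm}
\begin{proof}
Work in $V[G]$, keeping the earlier notation. Weak compactness is given by Lemma~\ref{ultra}(2). As $\mathbb P$ is $\kappa$-c.c.\ of size $\kappa$, both conclusions of Fact~\ref{square} still hold. So there are at most $\kappa^+$ many sets $O_f$, and by Lemma~\ref{key} and Fact~\ref{iy}, $\A$ is $\kappa^+$-strategically closed. Letting Odd visit the sets $O_f$ one by one, we get a decreasing sequence that meets all of them. Now Remark~\ref{remark} provides the ultrafilter.

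(1) Both kinds of forcing preserve $\kappa^+$ and the stationarity of every $S_n$. By Fact~\ref{iterate}, a nontrivial embedding $k$ of $V[G]$ would have critical point $\kappa$ and satisfy $\kappa\in k(X)$ for all $X\in U$. This contradicts Claim~\ref{c2}.

(2) We use the standard duality argument, as in \cite{FMZ,RYY}. Let $\mathcal I$ be the set of all $X\s\kappa$ such that $\B$ forces $\kappa\notin j_K(X)$. This is a uniform normal ideal, and sending $X$ to the Boolean value of ``$\kappa\in j_K(X)$'' embeds $\mathcal P(\kappa)/\mathcal I$ into the completion of $\B$. Every $b\in\B$ is in the range. Indeed, take a $\mathbb P$-name $\dot b\in M$ for $b$ and a function $g\in V$ with $j(g)(\kappa)=(1_{\mathbb P},\dot b)\in j(\mathbb P)$. For $X:=\{\alpha<\kappa\mid g(\alpha)\in G\}$, we have $\kappa\in j_K(X)$ iff $b\in K$.

Being an iteration of separative posets, $\B$ is separative. So $\mathcal P(\kappa)/\mathcal I$ has a dense copy of $\bigcup_n\B_n$, which is ${<}\kappa$-closed by Claim~\ref{c1}. Every generic ultrapower by $\mathcal I$ embeds into the corresponding $M[G][K]$ via $[f]\mapsto j_K(f)(\kappa)$, so $\mathcal I$ is precipitous.

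For distributivity, let $b\in\B_n$ and a $\kappa$-sequence of dense open subsets of $\B_n$ be given. Take $N\prec H_\chi$ containing these and $\B_n$, such that ${}^{<\kappa}N\s N$ and $\theta:=N\cap\kappa^+\in S_{n+1}$. Below $b$, build a decreasing $\kappa$-sequence of conditions from $N$ that meets all the given sets and has heights cofinal in $\theta$. As $\theta\notin S_n$, it has a lower bound.
\end{proof}

\end{document}
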